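\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\N}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\prs}{\langle\;,\;\rangle}
\newcommand{\esp}{\quad\mbox{and}\quad}

\newtheorem{Def}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}
\title{On the holonomy of para-K\"ahler and hyper-para-K\"ahler Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that left invariant Ricci-flat para-K\"ahler metrics and left invariant
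hyper-para-K\"ahler metrics can have the largest holonomy that their structure
allows. For every $n\geq3$ we construct a para-K\"ahler Lie algebra with holonomy
$\mathrm{SL}(n,\R)$ whose Lie group has a lattice. For $n=19$ and for every
$n\geq147$ we construct a solvable hyper-para-K\"ahler Lie algebra with holonomy
$\mathrm{Sp}(2n,\R)$. These last algebras are simple as complex product Lie
algebras. We also give an invariant torsion-free $\mathrm{G}_2^*$-structure with
full holonomy on a homogeneous space of the simple Lie group $\mathrm{SL}(3,\R)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{section1}

A pseudo-Riemannian manifold of dimension $2n$ is \emph{para-K\"ahler} if its
tangent bundle is the sum of two parallel isotropic subbundles. Its holonomy then
lies in $\mathrm{GL}(n,\R)$, acting on $\R^n\oplus(\R^n)^*$, and the metric is
Ricci-flat exactly when the restricted holonomy lies in $\mathrm{SL}(n,\R)$. A
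manifold of dimension $4n$ is \emph{hyper-para-K\"ahler}, or \emph{hypersymplectic}
\cite{hitchin}, if its holonomy lies in $\mathrm{Sp}(2n,\R)$, acting diagonally on
$\R^{2n}\oplus\R^{2n}$. These are the split analogues of Calabi--Yau and
hyper-K\"ahler manifolds.

A homogeneous Ricci-flat Riemannian manifold is flat \cite{AK}. In neutral
signature, by contrast, Lie groups are one of the main sources of Ricci-flat
examples. Hyper-para-K\"ahler Lie algebras were classified in dimension four by
Andrada \cite{andrada}, and families of higher dimension are constructed in
\cite{AD,BB,CG}. Benayadi and Boucetta \cite{BB} characterized all of them as
compatible pairs of symplectic left symmetric algebras. It is natural to ask how
general the resulting metrics can be: does left invariance force the holonomy to be
smaller than $\mathrm{SL}(n,\R)$ or $\mathrm{Sp}(2n,\R)$? We know of no published
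left invariant metric with one of these holonomy groups, apart from the trivial
group. The closest result is due to Fino and Luj\'an \cite{FL}, who found nilpotent
Lie algebras with holonomy $\mathrm{G}_2^*$. Left invariant metrics with holonomy
properly contained in $\mathrm{G}_2^*$ appear in \cite{FK}.

The answer is negative for both families. We prove the following.
\begin{enumerate}
\item For every $n\geq3$, $\mathrm{SL}(n,\R)$ is the holonomy of a two-step solvable
para-K\"ahler Lie algebra, and the metric descends to a compact solvmanifold
(Theorem \ref{theoSL}).
\item For $n=19$, for every $n\geq147$ and for many intermediate values,
$\mathrm{Sp}(2n,\R)$ is the holonomy of a solvable hyper-para-K\"ahler Lie algebra
(Theorem \ref{theoSp}). These algebras have no ideal invariant under the complex
product structure, other than $0$ and themselves. So they cannot be built from
smaller ones by extensions that respect this structure (Corollary \ref{cosimple}).
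\item $\mathrm{G}_2^*$ is the holonomy of an invariant metric on a homogeneous space
of $\mathrm{SL}(3,\R)$, and of a left invariant metric on a non-solvable Lie group
(Theorem \ref{theoG2}).
\end{enumerate}
We do not determine the least $n$ for which $\mathrm{Sp}(2n,\R)$ occurs, and we do
not treat $\mathrm{SL}(2,\R)$.

Here is the plan. Section \ref{section2} recalls the definitions and a consequence
of Nomizu's theorem which gives the holonomy without computing the curvature.
Section \ref{section3} treats the para-K\"ahler case. In Section \ref{section4} we
attach a hyper-para-K\"ahler Lie algebra to a cubic form with enough symmetries. In
Section \ref{section5}, the heart of the paper, we build such cubic forms from
exterior algebras and show that they give full holonomy. Section \ref{section6}
deals with $\mathrm{G}_2^*$.

\paragraph{Notations} Vector spaces are real and finite dimensional. If $q$ is a
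nondegenerate symmetric bilinear form on $V$, then $A^*$ is the $q$-adjoint of
$A\in\mathfrak{gl}(V)$, and $u\otimes v$ is the endomorphism $x\mapsto q(v,x)u$. If
$(U,\om)$ is a symplectic vector space, we follow \cite{BB} and equip
$T(U)=U\times U$ with
\[
\langle(X,Y),(Z,T)\rangle_1=\om(T,X)+\om(Y,Z),\qquad K_1(X,Y)=(X,-Y),\qquad
J_1(X,Y)=(-Y,X).
\]
The diagonal action of $\mathfrak{sp}(U)$ on $T(U)$ preserves these three tensors.

\section{Some definitions}\label{section2}

\begin{itemize}
\item Let $\G$ be a Lie algebra with a nondegenerate symmetric bilinear form $\prs$.
Its \emph{Levi-Civita product} $x.y=\Ll_xy$ is the unique product such that
$x.y-y.x=[x,y]$ and every $\Ll_x$ is skew-symmetric. Its curvature is
$\mathrm{R}(x,y)=[\Ll_x,\Ll_y]-\Ll_{[x,y]}$. By the \emph{holonomy} of $\G$ we mean
that of the left invariant metric on the simply connected Lie group of $\G$.

\item $(\G,\prs,K)$ is \emph{para-K\"ahler} if $K$ is a skew-symmetric involution
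commuting with every $\Ll_x$. Equivalently (see \cite{BB}),
$\Om=\langle K\cdot,\cdot\rangle$ is a symplectic 2-cocycle and the eigenspaces
$\G^{1},\G^{-1}$ of $K$ are Lagrangian subalgebras. Since $\Ll_x$ preserves $\Om$
and both eigenspaces, we have, for $x,y\in\G^1$ and $z\in\G^{-1}$,
\begin{equation}\label{LC}
z.y=\mathrm{pr}_{\G^1}[z,y]\esp \Om(x.y,z)=-\Om(y,[x,z]).
\end{equation}
Each $\Ll_x$ is determined by its restriction to $\G^1$, so we regard it as an
element of $\mathfrak{gl}(\G^1)$.

\item $(\G,\prs,K,J)$ is \emph{hyper-para-K\"ahler} if, in addition, $J$ is
skew-symmetric, commutes with every $\Ll_x$ and satisfies $J^2=-\mathrm{Id}$ and
$JK=-KJ$.

\item Let a connected Lie group with Lie algebra $\G$ act transitively by isometries
on a manifold $M$. The Levi-Civita connection is given by the \emph{Nomizu map}
$\Lambda:\G\to\mathfrak{so}(T_oM)$. This map extends the isotropy representation and
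is equivariant under it \cite[Ch.~X]{KN}. For a left invariant metric,
$\Lambda=\Ll$. We call \emph{Nomizu algebra} the Lie algebra $\N$ generated by
$\Lambda(\G)$.
\end{itemize}

\begin{pr}\label{prnomizu}
The holonomy algebra $\hol$ is an ideal of $\N$, and $\N/\hol$ is a quotient of
$\G$. In particular, if $\G$ is solvable then $\hol$ contains every semisimple
subalgebra of $\N$.
\end{pr}

{\bf Proof.} By \cite[Ch.~X, Theorem 4.1]{KN}, $\hol$ is the smallest subspace which
contains all the operators $[\Lambda_x,\Lambda_y]-\Lambda_{[x,y]}$ and is stable
under all the maps $[\Lambda_z,\cdot]$. So it is an ideal of $\N$, and $\Lambda$
induces a homomorphism $\G\to\N/\hol$. The image is a subalgebra which generates
$\N/\hol$, hence equals it. If $\G$ is solvable then so is $\N/\hol$, and a
semisimple subalgebra of $\N$ maps to zero in it.\hfill$\square$

\section{Para-K\"ahler Lie algebras with holonomy $\mathrm{SL}(n,\R)$}\label{section3}

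Let $(V,\om)$ be a symplectic vector space of dimension $2k>0$, and let $V=P\oplus Q$
with $P$ and $Q$ Lagrangian. We write $v=v_P+v_Q$. Let $A,B\in\mathfrak{sp}(V)$
satisfy
\[
[A,B]=0,\qquad A(P)\subset P,\qquad B(Q)\subset Q.
\]
Let $\G=(\R a\oplus\R b)\ltimes V$ be the Lie algebra whose nonzero brackets are
$[a,v]=Av$ and $[b,v]=Bv$. The form $\Om=a^*\wedge b^*+\om$ is a 2-cocycle because
$A,B\in\mathfrak{sp}(V)$. The subspaces $\G^1=\R a\oplus P$ and
$\G^{-1}=\R b\oplus Q$ are Lagrangian subalgebras. Thus $\G$ is para-K\"ahler.

\begin{pr}\label{prSL}
Suppose that neither $P$ nor $Q$ contains a nonzero subspace invariant under both $A$
and $B$. Then the holonomy of $\G$ is $\mathrm{SL}(k+1,\R)$.
\end{pr}

{\bf Proof.} For $p,p'\in P$ and $q\in Q$, the formulas \eqref{LC} give
\begin{equation}\label{table}
\begin{array}{llll}
a.a=0,& b.a=0,& p.a=0,& q.a=-(Aq)_P,\\
a.p'=Ap',& b.p'=(Bp')_P,& p.p'=\om(p',Bp)\,a,& q.p'=0.
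\end{array}
\end{equation}

Let $P_1$ be the space of those $p\in P$ for which the endomorphism $a\mapsto p$,
$P\mapsto0$ belongs to $\N$. By \eqref{table} it contains $(AQ)_P$. Taking brackets
with $\Ll_a$ and $\Ll_b$, we see that it is stable under $A$ and under
$p\mapsto(Bp)_P$. Hence $Q\oplus P_1$ is invariant under $A$ and $B$. So is its
$\om$-orthogonal, which lies in $Q$ and is therefore zero. Thus $P_1=P$.

Next, consider the forms $\alpha\in P^*$ for which the endomorphism $a\mapsto0$,
$p\mapsto\alpha(p)a$ belongs to $\N$, and let $P_2\subset P$ be their common kernel.
As before, $P_2$ is stable under $A$ and under $p\mapsto(Bp)_P$. If $p'\in P_2$,
then $\om(Bp',p)=-\om(p',Bp)=0$ for all $p\in P$, so $Bp'\in P$. Hence $P_2$ is
invariant under $A$ and $B$, and $P_2=0$.

So $\N$ contains $\mathrm{Hom}(\R a,P)$ and $\mathrm{Hom}(P,\R a)$, which generate
$\mathfrak{sl}(\G^1)$. Proposition \ref{prnomizu} gives
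$\mathfrak{sl}(\G^1)\subset\hol$. Conversely, $[\G,\G]\subset V$, and $\Ll_v$ is
traceless on $\G^1$ for $v\in V$. So the curvature operators are traceless on
$\G^1$, and $\hol\subset\mathfrak{sl}(\G^1)$.\hfill$\square$

\begin{theo}\label{theoSL}
For every $n\geq3$ there is a two-step solvable para-K\"ahler Lie algebra of
dimension $2n$ with holonomy $\mathrm{SL}(n,\R)$, whose simply connected Lie group
has a cocompact lattice.
\end{theo}

{\bf Proof.} Put $k=n-1$. Let $(u_i,v_i)_{1\leq i\leq k}$ be a symplectic basis of
$V$, with $\om(u_i,v_i)=1$. We take
\[
Au_i=x_iu_i,\quad Av_i=-x_iv_i,\quad Bu_i=y_iu_i,\quad Bv_i=-y_iv_i,
\]
where the $2k$ weights $\pm(x_i,y_i)\in\mathbb{Z}^2$ will be pairwise distinct. Every
subspace invariant under $A$ and $B$ is then spanned by basis vectors. So the
hypothesis of Proposition \ref{prSL} says that no basis vector lies in $P$ or in $Q$.

For $k=2$, take $(x_1,y_1)=(1,1)$, $(x_2,y_2)=(1,-1)$ and
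\[
P=\spa\{u_1+u_2,\;v_1-v_2\},\qquad Q=\spa\{u_1+v_2,\;v_1+u_2\}.
\]
These are complementary Lagrangian subspaces containing no basis vector. They are
spanned by eigenvectors of $A$ and of $B$ respectively.

For $k\geq3$, put
\[
W_0=\R(u_1+v_1),\qquad W_j=\spa\{u_j+u_{j+1},\;v_j-v_{j+1}\}\quad(0<j<k),\qquad
W_k=\R(u_k+2v_k).
\]
Let $P$ be the sum of the $W_j$ with $j$ even, and $Q$ the sum of those with $j$ odd.
Both are Lagrangian and contain no basis vector. Modulo $P+Q$ we have
$u_i=\pm u_1$, $v_i=v_1$ and $u_1+v_1=\pm u_1+2v_1=0$, so $P+Q=V$. Put $t_0=t_k=0$
and $t_j=j$ for $0<j<k$. Let $x_i$ be the one of $t_{i-1},t_i$ with even index, and
$y_i$ the one with odd index. Then $A$ preserves $W_j$ for $j$ even, and $B$
preserves $W_j$ for $j$ odd. The pairs $\{0,1\},\{1,2\},\dots,\{k-1,0\}$ are distinct
and have nonnegative entries, so the weights are distinct.

In both cases Proposition \ref{prSL} applies. Finally, let $\lambda=(3+\sqrt5)/2$.
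The matrix $\mathrm{diag}(\lambda,\lambda^{-1})$ is conjugate to an element of
$\mathrm{SL}(2,\mathbb{Z})$, so it preserves a lattice in each plane
$\spa\{u_i,v_i\}$. The sum $\Gamma$ of these lattices is preserved by $\lambda^A$ and
$\lambda^B$. Hence $(\log\lambda)\mathbb{Z}^2\ltimes\Gamma$ is a cocompact lattice in
$\R^2\ltimes V$.\hfill$\square$

\begin{remark}
The curvature need not be nilpotent. Let $(e_i)$ be a basis of $\G^1$ and $(f_i)$ the
basis of $\G^{-1}$ with $\Om(e_i,f_j)=\delta_{ij}$. The curvature acts on $S^2\G^1$
by $x\odot y\mapsto\sum_i\mathrm{R}(f_i,x)y\odot e_i$. By \eqref{table}, this
operator sends $a\odot p$ to $2\,a\odot Np$, where $Np=(A(Bp)_Q)_P$. In the example
with $n=3$ we find $N(u_1+u_2)=2(v_1-v_2)$ and $N(v_1-v_2)=-2(u_1+u_2)$. So the
operator has the eigenvalues $\pm4\sqrt{-1}$, and this homogeneous Ricci-flat metric
has a nonzero scalar curvature invariant.
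\end{remark}

\section{Hyper-para-K\"ahler Lie algebras associated to cubic forms}\label{section4}

The construction in this section is a Lie algebra version of the passage from a cubic
prepotential to a hypersymplectic metric through the rigid $r$-map and $c$-map (see
\cite{CMMS}). We give a direct proof.

Let $q$ be a nondegenerate symmetric bilinear form on $V$, and let $C$ be a symmetric
trilinear form. Define $S_u\in\mathfrak{gl}(V)$ by $q(S_uv,w)=C(u,v,w)$. Then
$S_u^*=S_u$ and $S_uv=S_vu$.

\begin{Def}\label{defdatum}
We call $(V,q,C,\s)$ a \emph{homogeneous cubic datum} if $u\mapsto S_u$ is injective
and $\s$ is a Lie subalgebra of $\mathfrak{gl}(V)$ such that:
\begin{enumerate}
\item[$(i)$] $C(Ax,x,x)=0$ for all $A\in\s$ and $x\in V$;
\item[$(ii)$] $A\mapsto A+A^*$ is a bijection from $\s$ onto $\{S_u,\;u\in V\}$.
\end{enumerate}
We denote by $A_u$ the element of $\s$ such that $A_u+A_u^*=S_u$.
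\end{Def}

By polarization, $(i)$ is equivalent to
\begin{equation}\label{inv}
S_{Av}=-A^*S_v-S_vA,\qquad A\in\s,\ v\in V.
\end{equation}
Substituting $S_u=A_u+A_u^*$ and $S_v=A_v+A_v^*$, we get
$S_{A_uv-A_vu}=[A_u,A_v]+[A_u,A_v]^*$. By $(ii)$, this means that
\begin{equation}\label{lsa}
[A_u,A_v]=A_{A_uv-A_vu}.
\end{equation}
So $(u,v)\mapsto A_uv$ is a left symmetric product on $V$ whose Lie algebra is
isomorphic to $\s$.

Put $U=V\oplus V$ and $\om((u,u'),(v,v'))=q(u,v')-q(u',v)$. To each
$\xi=((a,b),(c,d))\in T(U)$ we associate
\begin{equation}\label{Gamma}
\Gamma_\xi=\begin{pmatrix}A_d-A_a^*&S_b\\ S_c&A_a-A_d^*\end{pmatrix}
\in\mathfrak{sp}(U),
\end{equation}
and we define a product on $T(U)$ by $\xi.(Z,T)=(\Gamma_\xi Z,\Gamma_\xi T)$.

\begin{pr}\label{prcubic}
The commutator of this product is a Lie bracket, for which $(T(U),\prs_1,K_1,J_1)$ is
a hyper-para-K\"ahler Lie algebra with $\Ll_\xi=\Gamma_\xi$. This Lie algebra is
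solvable if $\s$ is solvable.
\end{pr}

{\bf Proof.} Let $\xi'=((a',b'),(c',d'))$. We use the coordinates $x=a+d$, $z=a-d$,
$s=b-c$ and $t=b+c$, and the identities
\[
A_d-A_a^*=A_x-S_a=-A_x^*+S_d\esp A_a-A_d^*=A_x-S_d=-A_x^*+S_a.
\]
Write $\equiv$ for equality modulo terms symmetric in $(\xi,\xi')$. The $a$- and
$d$-components of $\xi.\xi'$ are
\[
(A_x-S_a)a'+S_bb'\equiv A_xa'\esp S_cc'+(A_x-S_d)d'\equiv A_xd'.
\]
Its $s$- and $t$-components are
\begin{align*}
A_xs'+(S_ca'+S_ac')-(S_db'+S_bd')&\equiv A_xs',\\
-A_x^*t'+S_ab'+S_dc'+S_ca'+S_bd'&\equiv-A_x^*t'+S_zs'.
\end{align*}
So, in the coordinates $(x,z,s,t)$, the commutator is
\[
[\xi,\xi']=\big(A_xx'-A_{x'}x,\ A_xz'-A_{x'}z,\ A_xs'-A_{x'}s,\
-A_x^*t'+A_{x'}^*t+S_zs'-S_{z'}s\big).
\]
The subspace $\mathfrak{m}=\{x=0\}$ is a two-step nilpotent Lie algebra. By
\eqref{inv}, $A\mapsto(A,A,-A^*)$ is an action of $\s$ on $\mathfrak{m}$ by
derivations. By \eqref{lsa}, the bracket above is that of $\s\ltimes\mathfrak{m}$.
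Finally, $\Gamma_\xi$ is skew-symmetric for $\prs_1$ and commutes with $K_1$ and
$J_1$. So our product is the Levi-Civita product, and the structure is
hyper-para-K\"ahler.\hfill$\square$

\begin{pr}\label{prfull}
Suppose that $\dim V\geq2$, that $\s$ is solvable, and that the Lie algebra generated
by the $S_u$ contains $\mathfrak{sl}(V)$. Then the holonomy of $T(U)$ is
$\mathrm{Sp}(U)$.
\end{pr}

{\bf Proof.} Write $\mathfrak{sp}(U)=\mathfrak{u}_-\oplus\mathfrak{gl}(V)\oplus
\mathfrak{u}_+$. Here $\mathfrak{gl}(V)$ is embedded by
$A\mapsto\mathrm{diag}(A,-A^*)$, and $\mathfrak{u}_\pm$ are the two off-diagonal
blocks. Taking $d=-a=u$ and $b=c=0$ in \eqref{Gamma}, we see that $\N$ contains
$S_u\in\mathfrak{gl}(V)$. So it contains $\mathfrak{sl}(V)$. Taking only $b$, or only
$c$, nonzero, we see that $\N$ meets $\mathfrak{u}_+$ and $\mathfrak{u}_-$
nontrivially. These are the irreducible $\mathfrak{sl}(V)$-modules $S^2V$ and
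$S^2V^*$, so $\N$ contains both. They generate $\mathfrak{sp}(U)$, and we conclude by
Proposition \ref{prnomizu}.\hfill$\square$

\section{Hyper-para-K\"ahler Lie algebras with holonomy $\mathrm{Sp}(2n,\R)$}\label{section5}

We need a cubic form with many symmetries whose operators $S_u$ have no common
invariant subspace. On an exterior algebra $\wedge E$, the cubic form
$q(m,\eta\wedge m)$ in the variables $(m,\eta)\in\wedge E\oplus E$ has many
symmetries, because $\eta\wedge\eta=0$. However, it does not involve the top degree
coefficient of $m$, so its operators $S_u$ have a common kernel. The idea is to use
this coefficient as one of the coordinates of $\eta$.

Fix integers $r\geq1$ and $3\leq k\leq2r+1$. Let $Y$ be a Euclidean space with
orthonormal basis $y_1,\dots,y_k$. Choose subsets $I_1,\dots,I_r$ of
$\{1,\dots,k\}$, each with three elements, which cover $\{1,\dots,k\}$ and satisfy
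$I_j\cap I_{j+1}\neq\emptyset$. For each $j$ we introduce the following objects.
\begin{itemize}
\item $E_j$ is a four dimensional space with basis $\ep_j$, $e_{j,i}$ $(i\in I_j)$,
and $M_j=\wedge E_j$. We write the product of $M_j$ by juxtaposition, and
$m=m^{ev}+m^{od}$ for the decomposition by parity.
\item $\tau_j\in\wedge^4E_j$ is the product of the basis vectors, with $\ep_j$ first,
and $\sigma_j(m)$ is the coefficient of $\tau_j$ in $m$.
\item $q(m,m')=\sigma_j(\overline{m}\,m')$, where $m\mapsto\overline m$ is the
anti-automorphism of $M_j$ which fixes $E_j$.
\end{itemize}
The form $q$ is nondegenerate, and it is symmetric because
$\overline{\tau_j}=\tau_j$. It pairs degree $p$ with degree $4-p$. Left
multiplication by any $e\in E_j$ is $q$-symmetric.

Let $V=M_1\oplus\dots\oplus M_r\oplus Y$ be the orthogonal sum, of dimension
$16r+k$, and denote its form again by $q$. For $x\in V$, let $m_j$ be its component
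in $M_j$, and put
\begin{equation}\label{cubic}
\eta_j(x)=\sigma_j(m_j)\,\ep_j+\sum_{i\in I_j}q(x,y_i)\,e_{j,i}\in E_j\esp
C(x,x,x)=3\sum_{j=1}^rq\big(m_j,\eta_j(x)m_j\big).
\end{equation}
If $v\in V$ has components $v_j\in M_j$, polarization gives
\begin{equation}\label{polar}
q(S_vx,x)=\sum_j\Big(2q\big(v_j,\eta_j(x)m_j\big)+q\big(m_j,\eta_j(v)m_j\big)\Big).
\end{equation}

\begin{pr}\label{prgen}
The Lie algebra $\mathfrak{l}$ generated by the $S_v$, $v\in V$, contains
$\mathfrak{sl}(V)$. In particular, $v\mapsto S_v$ is injective.
\end{pr}

{\bf Proof.} Fix $j$ and put $V_j=M_j\oplus\spa\{y_i,\;i\in I_j\}$. We first show
that $\mathfrak{l}$ contains $\mathfrak{sl}(V_j)$, extended by zero on $V_j^\perp$.
We drop the index $j$ and suppose that $I=\{1,2,3\}$, so that $\tau=\ep e_1e_2e_3$.

Let $v\in M$. By \eqref{polar}, $S_v$ vanishes on $V_j^\perp$. Since
$\sigma=q(1,\cdot)$ on $M$, for $x\in V_j$ with component $m$ in $M$ we have
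\begin{equation}\label{Sv}
S_vx=\eta(x)v+\sigma(v)\,\ep m+q(v,\ep m)\,1+\sum_{i=1}^3q(v,e_im)\,y_i.
\end{equation}
Put $H=\spa\{1,\tau\}$. Its orthogonal in $V_j$ is
$W=E\oplus\wedge^2E\oplus\wedge^3E\oplus\spa\{y_1,y_2,y_3\}$. For $v=e_1e_2e_3$,
\eqref{Sv} reads $S_vx=\sigma(m)\tau+q(\tau,m)1$. This is the orthogonal projection
$\Pi$ onto $H$. Since $\mathfrak{l}$ is stable under $\mathrm{ad}_\Pi$, it contains
the three components of each $S_v$, $v\in M$: the one in $\mathrm{Hom}(H,W)$, the one
in $\mathrm{Hom}(W,H)$, and the block diagonal one, which we call $D_v$. Consider
\[
X=\{w\in W,\;w\otimes\tau\in\mathfrak{l}\}\esp
X'=\{w\in W,\;w\otimes1\in\mathfrak{l}\}.
\]
By \eqref{Sv}, $S_\tau1=S_1\tau=\ep$ and $S_\tau\tau=S_11=0$. So $\ep$ belongs to
both $X$ and $X'$.

If $v$ has degree at most $2$, then $S_v1=0$ and $S_v\tau=\ep v\in W$. So $D_v$
vanishes on $H$, and $[D_v,w\otimes h]=D_vw\otimes h$ for $w\in W$ and $h\in H$.
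Hence $X$ and $X'$ are stable under these $D_v$. Now \eqref{Sv} gives
\[
D_v\ep=\sum_iq(v,e_i\ep)\,y_i\esp D_vy_i=e_iv.
\]
As $v$ runs through $\wedge^2E$, the first formula produces $y_1,y_2,y_3$. The second
then produces every monomial of degree $1$, $2$ or $3$ other than $\ep$. Thus
$X=X'=W$, that is, $\mathrm{Hom}(H,W)\subset\mathfrak{l}$. The algebra
$\mathfrak{l}$ is generated by symmetric operators, so it is stable under adjoints,
and it also contains $\mathrm{Hom}(W,H)$. These two spaces generate
$\mathfrak{sl}(V_j)$.

Take the basis of $V$ formed by the monomials and the $y_i$. Each $V_j$ is spanned by
part of it, these parts cover the basis, and consecutive parts meet. So the matrix
units of the algebras $\mathfrak{sl}(V_j)$ generate $\mathfrak{sl}(V)$.

Finally, if $S_v=0$ then $S_uv=0$ for all $u$. So $\mathfrak{sl}(V)v=0$ and
$v=0$.\hfill$\square$\\

We now construct the symmetries. For $g\in\mathfrak{gl}(E_j)$, let $\tilde g$ be the
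derivation of $M_j$ extending $g$, and put $\gamma_g=\tilde g-\frac12\tr(g)$. The
derivation $\tilde g$ commutes with $m\mapsto\overline m$ and multiplies $\tau_j$ by
$\tr(g)$. So $\gamma_g$ is $q$-skew-symmetric. Moreover, $g\mapsto\gamma_g$ is a
representation, and
\begin{equation}\label{gamma}
\gamma_g(em)=(ge)m+e\,\gamma_g(m),\qquad e\in E_j,\ m\in M_j.
\end{equation}
Let $\s$ be the space of endomorphisms $A$ of $V$ of the form
\begin{equation}\label{defA}
Ax=\sum_j\Big(\eta_j(x)v_j+f_jm_j^{ev}+\gamma_{g_j}(m_j)\Big)
\qquad\mbox{and such that}\qquad \eta_j\circ A=g_j\circ\eta_j\ \mbox{ for all }j.
\end{equation}
The parameters are $v_j\in M_j$, $g_j\in\mathrm{Hom}(E_j,\R\ep_j)$, and
$f_j=\eta_j(u)$ for some $u\in V$ independent of $j$.

\begin{pr}\label{prdatum}
$(V,q,C,\s)$ is a homogeneous cubic datum, and $\s$ is solvable.
\end{pr}

{\bf Proof.} \emph{Parametrization of $\s$.} The top degree part of $v_j$ does not
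contribute to \eqref{defA}, so we may take it equal to that of $u_j$. Then
$f_j=\eta_j(v)$, where $v\in V$ has the components $v_j$ and the same $Y$-component
as $u$. Since $f_jm_j^{ev}$ is odd and $Ax$ has no $Y$-component,
\[
\eta_j(Ax)=\Big(\sigma_j\big(\eta_j(x)v_j\big)+\tfrac12\tr(g_j)\,\sigma_j(m_j)\Big)\ep_j.
\]
We have $g_j\ep_j=\tr(g_j)\ep_j$, and $\eta_j$ is surjective. So the condition
$\eta_j\circ A=g_j\circ\eta_j$ has exactly one solution $g_j$, namely
\[
g_je_{j,i}=\sigma_j(e_{j,i}v_j)\,\ep_j\esp g_j\ep_j=2\sigma_j(\ep_jv_j)\,\ep_j.
\]
Hence $\s=\{A_v,\;v\in V\}$, where $A_v$ depends linearly on $v$. In the rest of the
proof we compute in one summand $M_j$, drop the index $j$, and write $\eta$ for
$\eta(x)$.

\emph{Condition $(ii)$.} We have $q(\eta v,m)=q(v,\eta m)$,
$2q(fm^{ev},m)=q(m,fm)$ and $q(\gamma_gm,m)=0$. Comparing with \eqref{polar}, we get
$A_v+A_v^*=S_v$. As $v\mapsto S_v$ is injective, $(ii)$ follows.

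\emph{Condition $(i)$.} The derivative of $q(m,\eta m)$ in the direction $Ax$ is
\[
2q(\eta v,\eta m)+2q(fm^{ev},\eta m)+\Big(2q(\gamma_gm,\eta m)+q\big(m,(g\eta)m\big)\Big).
\]
The first term vanishes because $\eta^2=0$. The second equals
$2q(m^{ev},f\eta\,m^{ev})$. It vanishes because multiplication by $f\eta=-\eta f$ is
skew-symmetric. The last term vanishes by \eqref{gamma} and the skew-symmetry of
$\gamma_g$.

\emph{$\s$ is a subalgebra.} Let $A,A'\in\s$ have parameters $(v,f,g)$ and
$(v',f',g')$. Write $R_fm=fm^{ev}$. Using $\eta(A'x)=g'\eta$ and \eqref{gamma}, we
get
\[
AA'x=(g'\eta)v+(g\eta)v'+\eta\,\big(\gamma_gv'-f\,v'^{\,od}\big)
+(R_f+\gamma_g)(R_{f'}+\gamma_{g'})m.
\]
The sum of the first two terms is symmetric in $(A,A')$. Moreover, $R_fR_{f'}=0$ and
$[\gamma_g,R_{f'}]=R_{gf'}$. So $[A,A']$ has the form \eqref{defA}, with parameters
\[
v''=\gamma_gv'-\gamma_{g'}v-f\,v'^{\,od}+f'v^{od},\qquad f''=gf'-g'f,\qquad g''=[g,g'].
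\]
Each $f''_j$ lies in $\R\ep_j$, so $f_j''=\eta_j(u'')$ for a linear combination $u''$
of the $\tau_j$. Clearly $\eta\circ[A,A']=g''\circ\eta$. Thus $[A,A']\in\s$.

The algebras $\mathrm{Hom}(E_j,\R\ep_j)$ are two-step solvable. By the formulas
above, $g$ vanishes on the second derived algebra of $\s$, both $g$ and $f$ vanish on
the third, and the fourth is zero.\hfill$\square$

\begin{theo}\label{theoSp}
Let $n=16r+k$ with $r\geq1$ and $3\leq k\leq2r+1$. Then there is a solvable
hyper-para-K\"ahler Lie algebra of dimension $4n$ with holonomy
$\mathrm{Sp}(2n,\R)$. This holds in particular for $n=19$ and for every $n\geq147$.
\end{theo}

{\bf Proof.} By Propositions \ref{prgen} and \ref{prdatum}, we can apply Propositions
\ref{prcubic} and \ref{prfull} to the cubic form \eqref{cubic}. The case $r=1$ gives
$n=19$. For $r\geq9$ the integer $k$ takes more than $16$ consecutive values, so
every $n\geq16\cdot9+3$ occurs.\hfill$\square$

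\begin{co}\label{cosimple}
Let $\G$ be one of the Lie algebras of Theorem \ref{theoSp}. The only ideals of $\G$
invariant under $K$ and $J$ are $0$ and $\G$.
\end{co}

{\bf Proof.} Let $\mathcal{I}$ be such an ideal. Then
$\mathcal{I}=\mathcal{I}^1\oplus\mathcal{I}^{-1}$, where
$\mathcal{I}^{\pm1}=\mathcal{I}\cap\G^{\pm1}$, and $J$ exchanges the two summands. By
\eqref{LC} and its analogue for $\G^{-1}$, we have
$\G^{\mp1}.\mathcal{I}^{\pm1}\subset\mathcal{I}^{\pm1}$. Since $J$ commutes with
every $\Ll_x$, it follows that $\G.\mathcal{I}^1\subset\mathcal{I}^1$. The Nomizu
algebra $\mathfrak{sp}(U)$ acts irreducibly on $\G^1=U$, so $\mathcal{I}^1$ is $0$ or
$\G^1$.\hfill$\square$

\section{A homogeneous space of $\mathrm{SL}(3,\R)$ with holonomy $\mathrm{G}_2^*$}\label{section6}

The groups above are solvable, and those of \cite{FL} are nilpotent. We end with a
Ricci-flat metric of special holonomy on which a simple Lie group acts transitively.
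As in \cite{FL}, the manifold fibres over a symplectic six dimensional manifold,
which is the setting of Apostolov and Salamon \cite{AS}.

We use two facts from \cite{bryant}. First, over $\mathbb{C}$, a generic 3-form in
dimension seven has the normal form
\begin{equation}\label{normal}
\alpha\,(e^{123}-f^{123})+\beta\,e^0\wedge\om,\qquad
\om=\sum_{i=1}^3e^i\wedge f^i,\quad\alpha\beta\neq0,
\end{equation}
and its Hodge dual is a linear combination of $\om^2$ and
$e^0\wedge(e^{123}+f^{123})$. Second, a real generic 3-form which is closed and
coclosed is parallel for the metric that it defines.

\begin{theo}\label{theoG2}
Let $Z\in\mathfrak{sl}(3,\R)$ be the matrix of a cyclic permutation of order three,
and let $\theta$ be the left invariant Maurer--Cartan form of $\mathrm{SL}(3,\R)$.
The 3-form
\[
\varphi=\tr(\theta\wedge\theta\wedge\theta)+d\big(\tr(Z\theta)\wedge\tr(Z^2\theta)\big)
\]
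defines an invariant torsion-free $\mathrm{G}_2^*$-structure with holonomy
$\mathrm{G}_2^*$ on $M=\mathrm{SL}(3,\R)/\exp(\R Z)$. Moreover, the Lie algebra
$\mathfrak{aff}(2,\R)\oplus\R$ carries a metric with holonomy $\mathrm{G}_2^*$.
\end{theo}

{\bf Proof.} The form $\varphi$ is real and closed. We compute in a complex basis in
which $Z=\mathrm{diag}(c_1,c_2,c_3)=\mathrm{diag}(1,\rho,\rho^2)$, where $\rho$ is a
primitive cube root of unity. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put
\[
h_i=\theta_{ii},\quad p_i=\theta_{jk},\quad q_i=\theta_{kj},\quad\pi_i=p_i\wedge q_i,\quad
P=p_1\wedge p_2\wedge p_3,\quad Q=q_1\wedge q_2\wedge q_3.
\]
The equation $d\theta=-\theta\wedge\theta$ gives $dh_i=\pi_j-\pi_k$ and
$d\pi_i=P+Q$. Put $\xi=\tr(Z\theta)$, $\zeta=\tr(Z^2\theta)$, $\kappa=\rho-\rho^2$
and $\om=\sum c_i^2\pi_i$. Then $d\xi=-\kappa\sum c_i\pi_i$ and $d\zeta=\kappa\om$.
Since $\sum h_i=0$,
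\[
\tr(\theta\wedge\theta\wedge\theta)=3(P-Q)-3\sum_ih_i\wedge dh_i
=3(P-Q)-\xi\wedge d\zeta-\zeta\wedge d\xi .
\]
Hence $\varphi=3(P-Q)-2\kappa\,\xi\wedge\om$.

This form is invariant under the right action of $\exp\mathfrak{c}$, where
$\mathfrak{c}=\spa\{Z,Z^2\}$. As $\xi(Z)=\tr Z^2=0$, it descends to $M$. It has the
normal form \eqref{normal}, with $e^0=\xi$, $e^i=c_i^2p_i$ and $f^i=q_i$. It is of
split type, because the isotropy operator $\mathrm{ad}_Z$ has an eigenvalue with
nonzero real part. The forms $\om$ and $P+Q$ are closed, and $d\xi\wedge(P+Q)=0$. So
$\varphi$ is coclosed, and hence parallel.

The right action of $\exp(\R Z^2)$ is generated by an invariant Killing field $z$.
Together with the left action, it gives a transitive action of
$\mathfrak{k}=\mathfrak{sl}(3,\R)\oplus\R$ whose isotropy algebra projects
isomorphically onto $\mathfrak{c}$. Since $\varphi$ is invariant and parallel, the
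Nomizu map $\Lambda$ takes its values in $\G_2^*$. After complexification, the
isotropy algebra acts as a Cartan subalgebra of $\G_2$, and its nonzero weights on
$T_oM$ are the six short roots. By equivariance, $\Lambda$ sends the six root vectors
$X$ of $\mathfrak{sl}(3,\mathbb{C})$ into the six short root spaces of $\G_2$. The
1-form dual to $z$ is a nonzero multiple of $\xi$. So $\Lambda_Xz=\nabla_Xz$ is dual
to a nonzero multiple of $i_Xd\xi\neq0$, and therefore $\Lambda_X\neq0$. The short
root vectors generate $\G_2$, so $\N=\G_2^*$. This algebra is simple of dimension
$14$, while $\dim\mathfrak{k}=9$. Proposition \ref{prnomizu} gives $\hol=\G_2^*$.

Finally, let $\mathfrak{p}\simeq\mathfrak{aff}(2,\R)$ be the stabilizer in
$\mathfrak{sl}(3,\R)$ of the first coordinate axis of $\R^3$. Then
$\mathfrak{p}\cap\mathfrak{c}=0$, so $\mathfrak{p}\oplus\R$ is a complement of the
isotropy algebra in $\mathfrak{k}$. The corresponding simply connected group has an
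open orbit in $M$. The pull-back metric is left invariant and locally isometric to
$M$. Both metrics are analytic, so they have the same holonomy
algebra.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{AK} D.V. Alekseevskii, B.N. Kimel'fel'd, Structure of homogeneous Riemann
spaces with zero Ricci curvature, Funct. Anal. Appl. 9 (1975).
\bibitem{andrada} A. Andrada, Hypersymplectic Lie algebras, J. Geom. Phys. 56 (2006).
\bibitem{AD} A. Andrada, I.G. Dotti, Double products and hypersymplectic structures
on $\R^{4n}$, Comm. Math. Phys. 262 (2006).
\bibitem{AS} V. Apostolov, S. Salamon, K\"ahler reduction of metrics with holonomy
$G_2$, Comm. Math. Phys. 246 (2004).
\bibitem{BB} S. Benayadi, M. Boucetta, On para-K\"ahler and hyper-para-K\"ahler Lie
algebras, arXiv:1312.2078.
\bibitem{bryant} R.L. Bryant, Metrics with exceptional holonomy, Ann. of Math. 126
(1987).
\bibitem{CG} D. Conti, A. Gil-Garc\'ia, Pseudo-K\"ahler and hypersymplectic
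structures on semidirect products, arXiv:2310.20660.
\bibitem{CMMS} V. Cort\'es, C. Mayer, T. Mohaupt, F. Saueressig, Special geometry of
Euclidean supersymmetry I, II, J. High Energy Phys. (2004), (2005).
\bibitem{FK} A. Fino, I. Kath, Holonomy groups of $G_2^*$-manifolds,
arXiv:1604.00528.
\bibitem{FL} A. Fino, I. Luj\'an, Torsion-free $G^*_{2(2)}$-structures with full
holonomy on nilmanifolds, Adv. Geom. 15 (2015), 381--392.
\bibitem{hitchin} N. Hitchin, Hypersymplectic quotients, Acta Acad. Sci. Tauriensis
124, suppl. (1990).
\bibitem{KN} S. Kobayashi, K. Nomizu, Foundations of Differential Geometry, Vol. II,
Interscience, 1969.
\end{thebibliography}

\end{document}
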